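\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\setsep}{:\;}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cc}{\mathfrak{c}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\U{\mathcal{U}}

\begin{document}
\title[$\C(K)$ spaces without large separated sets]{Banach spaces of continuous functions without large separated sets of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B26, 46E15 (primary), and 03E04, 03E35, 54D30 (secondary)}
\keywords{$(1+)$-separated set, equilateral set, Banach space of continuous functions, coloured tree}

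\begin{abstract}
Kania and Kochanek asked whether the unit sphere of every nonseparable $\C(K)$ space contains a $(1+)$-separated set whose cardinality is the density of the space. C\'uth, Kurka and Vejnar confirmed this for densities up to the continuum. We show in ZFC that the general answer is negative. Our examples have no equilateral sets of that cardinality either. Under GCH we determine all uncountable densities for which the answer is positive: they are the continuum and the limit cardinals.
\end{abstract}
\maketitle

A subset of a Banach space is \emph{$(1+)$-separated} if the distance of any two of its distinct points exceeds $1$. It is \emph{$r$-equilateral} if all these distances are equal to $r$, and \emph{equilateral} if this happens for some $r>0$. We study how large such sets have to be in the space $\C(K)$ of real continuous functions on an infinite compact Hausdorff space $K$, with the supremum norm. Their cardinality is at most the density of $\C(K)$, which is the weight $w(K)$ of $K$.

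We first recall the earlier results. Mercourakis and Vassiliadis \cite{MV} found uncountable $2$-equilateral sets in the unit sphere of $\C(K)$ for many nonmetrizable $K$. Koszmider \cite{K1} proved that the existence of a nonseparable $\C(K)$ space without uncountable equilateral sets is independent of ZFC; in \cite{K3} he obtained such a space from CH. For $(1+)$-separated sets, the results on $\C(K)$ spaces have been positive. Kania and Kochanek \cite{KK} showed that the unit sphere of a nonseparable $\C(K)$ always contains an uncountable one, and they raised the following problem, which is also \cite[Question 1]{CKV}.

\begin{question}\label{q:main}
If $K$ is a nonmetrizable compact space, must the unit sphere of $\C(K)$ contain a $(1+)$-separated set of cardinality $w(K)$?
\end{question}

The main theorem of C\'uth, Kurka and Vejnar \cite{CKV} gives a positive answer when $w(K)$ is at most the continuum $\cc$. They also obtained a positive answer when $w(K)$ is a strong limit cardinal, and for several classes of compact spaces of arbitrary weight. Among general Banach spaces there are counterexamples, such as $c_0(\omega_2)$ (see \cite{HKR}) and the space from \cite{K2}, but these are not isometric to $\C(K)$ spaces. We know of no earlier counterexample to Question~\ref{q:main}, even under additional axioms.

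We answer the question in ZFC.

\begin{theorem}\label{t:main1}
There are arbitrarily large regular cardinals $\kappa$ for which some compact space $K$ of weight $\kappa$ has the following property:
\begin{equation*}\tag{$N_\kappa$}
\parbox{0.8\textwidth}{the unit ball of $\C(K)$ contains no $(1+)$-separated set of cardinality $\kappa$, and $\C(K)$ contains no equilateral set of cardinality $\kappa$.}
\end{equation*}
\end{theorem}

The next theorem shows that the bound $\cc$ from \cite{CKV} cannot be raised to $\cc^+$ in ZFC. It also settles the problem for every weight under GCH.

\begin{theorem}\label{t:main2}
\begin{enumerate}[(1)]
\item If $\mu$ is uncountable, $\mu^{<\mu}=\mu$ and $2^\mu=\mu^+$, then there is a compact space of weight $\mu^+$ with $(N_{\mu^+})$. In particular, if $\cc=\omega_1$ and $2^{\omega_1}=\omega_2$, there is such a space of weight $\cc^+$.
\item Assume GCH and let $\kappa$ be an uncountable cardinal. If $\kappa=\cc$ or $\kappa$ is a limit cardinal, then the unit ball of $\C(K)$ contains a $(1+)$-separated set of cardinality $\kappa$ whenever $w(K)=\kappa$. For every other $\kappa$ there is a compact space of weight $\kappa$ with $(N_\kappa)$.
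\end{enumerate}
\end{theorem}

The positive half of (2) is taken from \cite{CKV}; the negative half is new. Without GCH, the weight may exceed the cardinalities of all $(1+)$-separated sets by an arbitrary amount.

\begin{theorem}\label{t:main3}
Let $\mu=\mu^{<\mu}$ be uncountable and let $\lambda>\mu$ be a cardinal. In the generic extension obtained by adding $\lambda$ Cohen subsets of $\mu$, every cardinal $\kappa$ with $\mu^+\leq\kappa\leq\lambda$ is the weight of a compact space with $(N_{\mu^+})$.
\end{theorem}

Theorems~\ref{t:main2} and~\ref{t:main3} answer the other two questions of \cite{CKV} as well; see Section~\ref{s:remarks}.

In Section~\ref{s:space} we associate a compact space with a tree whose nodes are coloured by real numbers. The idea of splitting points into intervals, and of using the intermediate value property to make two functions close, is due to Koszmider \cite{K1}. His estimates contain an arbitrarily small error, which is unavoidable at weights up to $\cc$ by the theorem of \cite{CKV}. Above $\cc$ we remove the error by controlling countably many coordinates at once.

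The colourings are constructed in Section~\ref{s:colourings}. Obtaining ZFC colourings from increasing chains in products of regular cardinals is a method of Todor\v{c}evi\'c \cite{T} and Shelah \cite{ShBook}. Our two-step construction is modelled on the way Shelah steps up entangled sequences of linear orders, see \cite[Section 3]{Sh462}. Colourings of trees evaluated at meets are also studied in \cite{IR}. We prove all the properties of colourings that we need, and no pcf theory is used.

\section{Preliminaries}

For set theory we follow \cite{kunen}, and for topology \cite{eng}. Let $a\neq b$ be two sequences of the same ordinal length. We write $\Delta(a,b)$ for the first coordinate at which they differ, and $a\wedge b=a\rs\Delta(a,b)$ for their \emph{meet}. If $B$ is a set of sequences of a limit length $\delta$, we put
\[
T(B)=\{b\rs\xi\setsep b\in B,\ \xi<\delta\}.
\]
Concatenation of sequences is denoted by ${}^\frown$. A family of tuples is \emph{disjoint} if the ranges of its members are pairwise disjoint. A tuple may contain repetitions unless it is said to be injective.

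The following two results will be used only for the positive half of Theorem~\ref{t:main2}(2).

\begin{theorem}[\protect{\cite[Theorem 1 and Corollary 10]{CKV}}]\label{t:known}
Let $K$ be a compact space. If $w(K)\leq\cc$, the unit ball of $\C(K)$ contains a $(1+)$-separated set of cardinality $w(K)$. If $w(K)$ is a strong limit cardinal, it contains a $2$-equilateral set of cardinality $w(K)$.
\end{theorem}

By the theorems of Tietze and Stone--Weierstrass, if $B$ is infinite and $K\subset[0,1]^B$ is closed, then every $g\in\C(K)$ can be written as
\begin{equation}\label{eq:repr}
g(x)=F\big((x(b_n))_{n<\omega}\big),\qquad x\in K,
\end{equation}
where $(b_n)_{n<\omega}$ is an injective sequence in $B$, $F\in\C([0,1]^\omega)$ and $\|F\|=\|g\|$. Note that $\C([0,1]^\omega)$ has cardinality $\cc$.

\section{Compact spaces given by coloured trees}\label{s:space}

Let $B$ be an uncountable set of sequences of a limit length $\delta$ and let $c:T(B)\to[0,1]$. For $b\in B$ and $s\in[0,1]$ define $x_{b,s}\in[0,1]^B$ by
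\[
x_{b,s}(a)=\begin{cases}s, & a=b,\\ c(a\wedge b), & a\neq b.\end{cases}
\]
Let $K(B,c)$ be the closure of $X=\{x_{b,s}\setsep b\in B,\ s\in[0,1]\}$ in $[0,1]^B$.

\begin{lemma}\label{l:weight}
The weight of $K(B,c)$ is $|B|$.
\end{lemma}
\begin{proof}
The weight of $[0,1]^B$ is $|B|$, which gives one inequality. Given fewer than $|B|$ continuous functions on $K(B,c)$, there is $b\in B$ which occurs in none of their representations \eqref{eq:repr}. These functions do not separate $x_{b,0}$ from $x_{b,1}$, so they do not form a dense set.
\end{proof}

We now state the property of the colouring that we need. The essential condition is (E3). Conditions (E1) and (E2) keep the remaining coordinates under control.

\begin{definition}\label{d:ent}
Let $\kappa$ be a regular cardinal with $\cc<\kappa\leq|B|$. The pair $(B,c)$ is \emph{$\kappa$-entangled} if the following holds. Suppose that $1\leq k<\omega$, that $(b^\alpha_n)_{n<\omega}$, $\alpha<\kappa$, are injective sequences in $B$, and that the family of tuples $(b^\alpha_n)_{n<k}$, $\alpha<\kappa$, is disjoint. Then there are $\Gamma\subset\kappa$, ordinals $\gamma<\gamma'\leq\delta$ and nodes $t_n\in T(B)$, $n<\omega$, such that
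\begin{itemize}
\item[(E1)] $b^\alpha_n\rs\gamma=t_n$ for all $\alpha\in\Gamma$ and $n<\omega$, and $t_0,\dots,t_{k-1}$ are pairwise distinct;
\item[(E2)] if $m,n<\omega$ and $t_m=t_n$, then $b^\alpha_m\rs\gamma'=b^\alpha_n\rs\gamma'$ for all $\alpha\in\Gamma$;
\item[(E3)] for all $q_0,\dots,q_{k-1}\in[0,1]$ there are distinct $\alpha,\beta\in\Gamma$ such that
\[
\Delta(b^\alpha_n,b^\beta_n)<\gamma'\quad\text{and}\quad c(b^\alpha_n\wedge b^\beta_n)=q_n\qquad\text{for every }n<k.
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{l:intervals}
Let $(B,c)$ be $\kappa$-entangled, let $g_\alpha$, $\alpha<\kappa$, belong to the unit ball of $\C(K(B,c))$, and let $\varepsilon>0$. Assume that $\|g_\alpha-g_\beta\|>\varepsilon$ whenever $\alpha\neq\beta$. Then there are $k\geq1$ and nonempty closed intervals $J_0,\dots,J_{k-1}\subset[-1,1]$, possibly degenerate, with the following property. For every choice of $u_n\in J_n$, $n<k$, there are $\alpha\neq\beta$ such that
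\begin{align}
\|g_\alpha-g_\beta\|&\leq\max\big\{|u_n-v|\setsep n<k,\ v\in[-1,1],\ \dist(v,J_n)\leq\varepsilon\big\},\label{eq:upper}\\
\|g_\alpha-g_\beta\|&\geq\max\big\{|u_n-v|\setsep n<k,\ v\in J_n\big\}-\varepsilon.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Represent each $g_\alpha$ as in \eqref{eq:repr}, using a function $F_\alpha$ and a sequence $(b^\alpha_n)_{n<\omega}$. As $\kappa$ is regular and greater than $\cc$, we may pass to a subfamily of cardinality $\kappa$ and assume that all $F_\alpha$ are equal to one function $F:[0,1]^\omega\to[-1,1]$. By uniform continuity there is $N<\omega$ such that
\begin{equation}\label{eq:N}
|F(y)-F(z)|\leq\varepsilon\quad\text{whenever }y\rs N=z\rs N.
\end{equation}
Apply the $\Delta$-system lemma to the sets $\{b^\alpha_n\setsep n<N\}$. After thinning out the family and permuting the first $N$ coordinates, we get $k\leq N$ such that the tuples $(b^\alpha_n)_{n<k}$ form a disjoint family, while $b^\alpha_n$ does not depend on $\alpha$ for $k\leq n<N$. By \eqref{eq:N} and the assumption on the distances, $k\geq1$.

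Let $\Gamma,\gamma,\gamma'$ and $(t_n)$ be given by Definition~\ref{d:ent}. For $n<k$ put $M_n=\{m<\omega\setsep t_m=t_n\}$. Then
\begin{equation}\label{eq:M}
M_n\cap\{0,\dots,N-1\}=\{n\}.
\end{equation}
Indeed, by (E1) no other $m<k$ belongs to $M_n$. If $m\in M_n$ and $k\leq m<N$, then by (E2) the sequence $b^\alpha_n\rs\gamma'=b^\alpha_m\rs\gamma'$ does not depend on $\alpha\in\Gamma$, contrary to (E3).

For $n<k$ and $s\in[0,1]$ define $y^{n,s}\in[0,1]^\omega$ by
\[
y^{n,s}(m)=\begin{cases}s, & m\in M_n,\\ c(t_m\wedge t_n), & m\notin M_n.\end{cases}
\]
The function $\psi_n(s)=F(y^{n,s})$ is continuous, so $J_n=\psi_n([0,1])$ is a closed interval. Given $u_n\in J_n$, pick $q_n$ with $\psi_n(q_n)=u_n$, and let $\alpha,\beta\in\Gamma$ be as in (E3). Put $\eta_n=\Delta(b^\alpha_n,b^\beta_n)$, so that $\gamma\leq\eta_n<\gamma'$.

We \emph{claim} that if $n<k$, $x=x_{b,s}\in X$ and $b\rs(\eta_n+1)=b^\beta_n\rs(\eta_n+1)$, then
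\begin{equation}\label{eq:claim}
g_\alpha(x)=u_n\qquad\text{and}\qquad\big|g_\beta(x)-\psi_n(x(b^\beta_n))\big|\leq\varepsilon.
\end{equation}
Since $b\rs\gamma=t_n$, for $m\notin M_n$ we have $x(b^\alpha_m)=x(b^\beta_m)=c(t_m\wedge t_n)$. For $m\in M_n$, condition (E2) gives $b^\alpha_m\rs(\eta_n+1)=b^\alpha_n\rs(\eta_n+1)$. Hence $b^\alpha_m\neq b$ and $b^\alpha_m\wedge b=b^\alpha_n\wedge b^\beta_n$, so $x(b^\alpha_m)=q_n$. Thus $(x(b^\alpha_m))_{m<\omega}=y^{n,q_n}$, which proves the first part of \eqref{eq:claim}. By \eqref{eq:M}, the sequence $(x(b^\beta_m))_{m<\omega}$ agrees with $y^{n,x(b^\beta_n)}$ on the first $N$ coordinates, so the second part follows from \eqref{eq:N}. The claim also holds with $\alpha$ and $\beta$ interchanged.

Applying \eqref{eq:claim} to the points $x_{b^\beta_n,s}$, $s\in[0,1]$, we obtain \eqref{eq:lower}.

To prove \eqref{eq:upper}, let $x=x_{b,s}\in X$. Suppose first that, for some $n<k$, the sequence $b\rs(\eta_n+1)$ equals $b^\alpha_n\rs(\eta_n+1)$ or $b^\beta_n\rs(\eta_n+1)$. By the claim, one of the numbers $g_\alpha(x),g_\beta(x)$ is $u_n$, and the other is a point of $[-1,1]$ within distance $\varepsilon$ of $J_n$.

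If there is no such $n$, then for each $n<k$ the sequence $b$ differs from both $b^\alpha_n$ and $b^\beta_n$, and $b\wedge b^\alpha_n=b\wedge b^\beta_n$. So $x(b^\alpha_n)=x(b^\beta_n)$ for all $n<N$, and $|g_\alpha(x)-g_\beta(x)|\leq\varepsilon$ by \eqref{eq:N}. Since $X$ is dense in $K(B,c)$ and $\|g_\alpha-g_\beta\|>\varepsilon$, points of this second kind do not affect the norm, and \eqref{eq:upper} follows.
\end{proof}

\begin{theorem}\label{t:transfer}
If $(B,c)$ is $\kappa$-entangled, then $K(B,c)$ is a compact space of weight $|B|$ with $(N_\kappa)$.
\end{theorem}
\begin{proof}
The weight was computed in Lemma~\ref{l:weight}. Suppose that the unit ball contains a $(1+)$-separated set $\{g_\alpha\setsep\alpha<\kappa\}$ of cardinality $\kappa$. Apply Lemma~\ref{l:intervals} with $\varepsilon=1$, and let $u_n$ be the point of $J_n$ nearest to $0$. Consider $v\in[-1,1]$ with $\dist(v,J_n)\leq1$. If $u_n=0$, then $|u_n-v|\leq1$. If $u_n>0$, then $u_n=\min J_n$, so $u_n-1\leq v\leq1$ and again $|u_n-v|\leq1$. The case $u_n<0$ is symmetric. By \eqref{eq:upper} there are $\alpha\neq\beta$ with $\|g_\alpha-g_\beta\|\leq1$, a contradiction.

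Next, suppose that there is an equilateral set of cardinality $\kappa$. After scaling, it lies in the unit ball and is $r$-equilateral for some $r>0$. Apply Lemma~\ref{l:intervals} with $\varepsilon=r/4$, and let $D$ be the greatest of the lengths of the intervals $J_n$. Taking the midpoints for $u_n$, we get $r\leq D/2+\varepsilon$ from \eqref{eq:upper}. Taking the left endpoints, we get $r\geq D-\varepsilon$ from \eqref{eq:lower}. Together these give $r\leq3\varepsilon$, a contradiction.
\end{proof}

\section{Entangled colourings}\label{s:colourings}

The first subsection contains the proof of Theorem~\ref{t:main1} and uses no additional axioms. Theorems~\ref{t:main2} and~\ref{t:main3} are proved in the second one.

\subsection{Colourings in ZFC}

Condition (E3) asks for different colours at different meets. We start from a weaker property, in which all the meets receive the same colour.

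\begin{definition}
Let $\nu$ be an infinite cardinal. We write $Q(\lambda,\nu)$ if $\lambda>\nu$ is a regular cardinal and there are an ordinal $\delta$ of uncountable cofinality, a set $S$ of $\lambda$ sequences of length $\delta$ and a map $d:T(S)\to\nu$ such that
\begin{itemize}
\item[(Q1)] $|T(S)|^\omega<\lambda$;
\item[(Q2)] if $1\leq k<\omega$, $(s^\alpha_n)_{n<k}$, $\alpha<\lambda$, is a disjoint family of tuples from $S$, and $\tau<\nu$, then there are $\alpha\neq\beta$ with $d(s^\alpha_n\wedge s^\beta_n)=\tau$ for every $n<k$.
\end{itemize}
\end{definition}

By composing $d$ with a surjection, the set of colours $\nu$ may be replaced with any nonempty set of cardinality at most $\nu$.

The next lemma is a version of the standard argument about unbounded chains (cf.\ \cite{T,ShBook}). We shall use it twice.

\begin{lemma}\label{l:chain}
Let $\theta$ be an infinite regular cardinal, let $(\lambda_i)_{i<\theta}$ be a strictly increasing sequence of regular cardinals greater than $\theta$, and let $\mu=\sup_{i<\theta}\lambda_i$. Then there are
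\begin{itemize}
\item a regular cardinal $\kappa$ with $\mu<\kappa\leq2^\mu$,
\item a set $\Phi\subset\prod_{i<\theta}\lambda_i$ of cardinality $\kappa$,
\item a proper ideal $\I$ on $\theta$ which contains the bounded sets and is closed under unions of fewer than $\theta$ sets,
\end{itemize}
with the following property. If $E_\alpha$, $\alpha<\kappa$, are pairwise disjoint nonempty finite subsets of $\Phi$, then for every $i<\theta$ outside some member of $\I$ there is $\Gamma\subset\kappa$ of cardinality $\lambda_i$ such that the sets $\{f(i)\setsep f\in E_\alpha\}$, $\alpha\in\Gamma$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Put $\Pi=\prod_{i<\theta}\lambda_i$. Write $f<^*h$ if $f(i)<h(i)$ for all sufficiently large $i<\theta$. Every set $\{p_\xi\setsep\xi<\mu\}\subset\Pi$ has a $<^*$-bound in $\Pi$, namely
\[
h(i)=\sup\big\{p_\xi(i)+1\setsep\xi<\sup\nolimits_{j<i}\lambda_j\big\}.
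\]
Here $h(i)<\lambda_i$, because $\lambda_i$ is regular and $\sup_{j<i}\lambda_j<\lambda_i$. The whole set $\Pi$ has no bound. So the least cardinality $\kappa$ of an unbounded set $\{p_\xi\setsep\xi<\kappa\}\subset\Pi$ satisfies $\mu<\kappa\leq|\Pi|\leq2^\mu$.

Recursively choose $f_\xi\in\Pi$ which is a $<^*$-bound of $\{p_\xi\}\cup\{f_\zeta\setsep\zeta<\xi\}$, and let $\Phi=\{f_\xi\setsep\xi<\kappa\}$. Every cofinal subset of the chain $\Phi$ is unbounded. By minimality, $\kappa$ is regular.

Let $\I$ consist of those $Y\subset\theta$ for which there is $h\in\Pi$ such that $\{i\in Y\setsep f(i)\geq h(i)\}$ is bounded in $\theta$ for every $f\in\Phi$. This family is closed under subsets and contains the bounded sets. It does not contain $\theta$, as $\Phi$ is unbounded. A union of fewer than $\theta$ members of $\I$ belongs to $\I$, as witnessed by the pointwise supremum of their witnesses.

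Given the sets $E_\alpha$, put
\[
m_\alpha(i)=\min\{f(i)\setsep f\in E_\alpha\},\qquad Y=\big\{i<\theta\setsep\sup\nolimits_{\alpha<\kappa}m_\alpha(i)<\lambda_i\big\}.
\]
Let $h(i)=\sup_\alpha m_\alpha(i)$ for $i\in Y$ and $h(i)=0$ otherwise. For each $\xi<\kappa$, some $E_\alpha$ is contained in $\{f_\zeta\setsep\zeta>\xi\}$, and then $f_\xi<^*m_\alpha$. Therefore $h$ witnesses that $Y\in\I$. If $i\notin Y$, the values $m_\alpha(i)$ are cofinal in the regular cardinal $\lambda_i$. So we can choose $\lambda_i$ indices recursively, each new $\alpha$ having $m_\alpha(i)$ greater than all values at $i$ of the members of the previously chosen sets.
\end{proof}

\begin{proposition}\label{p:Q}
For every infinite cardinal $\nu$ there is $\lambda$ with $Q(\lambda,\nu)$.
\end{proposition}
\begin{proof}
Put $\theta=\nu^+$. For $i<\theta$ define recursively
\[
\sigma_i=\max\big\{\theta,\ \sup\nolimits_{j<i}\lambda_j\big\},\qquad\lambda_i=(2^{\sigma_i})^+.
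\]
Let $\mu,\kappa,\Phi,\I$ be as in Lemma~\ref{l:chain}. We verify $Q(\kappa,\nu)$ with $S=\Phi$ and $\delta=\theta$.

The set $T(\Phi)$ has at most $2^{\sigma_i}$ nodes of length at most $i$. The lengths of countably many nodes are bounded in $\theta$. Hence $|T(\Phi)|^\omega\leq\sum_{i<\theta}2^{\sigma_i}\leq\mu<\kappa$, which is (Q1).

By Ulam's classical argument \cite{U}, there is a partition of $\theta$ into sets $Y_\tau\notin\I$, $\tau<\nu$. We recall it. Fix injections $e_\eta:\eta\to\nu$ for $\eta<\theta$, and put $A_{\xi,\rho}=\{\eta<\theta\setsep\eta>\xi,\ e_\eta(\xi)=\rho\}$. For every $\xi<\theta$ there is $\rho(\xi)<\nu$ with $A_{\xi,\rho(\xi)}\notin\I$, since the union of the sets $A_{\xi,\rho}$, $\rho<\nu$, is a final segment of $\theta$. The same value $\rho(\xi)$ occurs for $\theta$ ordinals $\xi$, and the corresponding sets are pairwise disjoint. Take $\nu$ of them and enlarge one to obtain a partition.

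Define $d(t)=\tau$ if the length of $t$ belongs to $Y_\tau$. Let $(s^\alpha_n)_{n<k}$, $\alpha<\kappa$, and $\tau$ be as in (Q2). By Lemma~\ref{l:chain} there are $i\in Y_\tau$ and $\Gamma\subset\kappa$ of cardinality $\lambda_i$ such that the sets $\{s^\alpha_n(i)\setsep n<k\}$, $\alpha\in\Gamma$, are pairwise disjoint. The tuple $(s^\alpha_n\rs i)_{n<k}$ takes at most $2^{\sigma_i}<\lambda_i$ values, so it is the same for two distinct $\alpha,\beta\in\Gamma$. Then $\Delta(s^\alpha_n,s^\beta_n)=i$, and hence $d(s^\alpha_n\wedge s^\beta_n)=\tau$, for every $n<k$.
\end{proof}

In the second step we stack trees of this kind on top of each other. A colour used in the $i$-th layer will be a real function on the set of all paths through the earlier layers. Thus one common colour prescribes different real numbers above different paths.

\begin{proposition}\label{p:stepup}
Let $\theta$ be an infinite regular cardinal and let $(\lambda_i)_{i<\theta}$ be cardinals such that
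\[
Q\big(\lambda_i,2^{2^{\sigma_i}}\big)\quad\text{for every }i<\theta,\qquad\text{where }\sigma_i=\max\big\{\theta,\ \sup\nolimits_{j<i}\lambda_j\big\}.
\]
Put $\mu=\sup_{i<\theta}\lambda_i$. Then there are a regular cardinal $\kappa$ with $\mu<\kappa\leq2^\mu$ and a $\kappa$-entangled pair $(B,c)$ with $|B|=\kappa$.
\end{proposition}
\begin{proof}
The cardinals $\lambda_i$ are regular, strictly increasing, and greater than both $\theta$ and $\cc$. Let $\kappa,\Phi,\I$ be given by Lemma~\ref{l:chain}. For $i\leq\theta$ put $\Pi_i=\prod_{j<i}\lambda_j$. If $i<\theta$, then $|\Pi_i|^\omega\leq2^{\sigma_i}<\lambda_i$ and $|[0,1]^{\Pi_i}|\leq2^{2^{\sigma_i}}$. So we may fix a set $S_i$ of $\lambda_i$ sequences, whose length $\delta_i$ has uncountable cofinality, and a map
\[
d_i:T(S_i)\to[0,1]^{\Pi_i}
\]
satisfying (Q1) and (Q2) with this set of colours. Fix also a bijection $e_i:\lambda_i\to S_i$.

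For $i\leq\theta$ and $p\in\Pi_i$, let $\widehat p$ be the concatenation of the sequences $e_j(p(j))$, $j<i$. Its length is the ordinal sum $\ell_i=\sum_{j<i}\delta_j$, and the map $p\mapsto\widehat p$ is injective. Let $B=\{\widehat f\setsep f\in\Phi\}$. Each node of $T(B)$ can be written uniquely as $\widehat p\,{}^\frown r$ with $i<\theta$, $p\in\Pi_i$ and $r\in T(S_i)$. We define
\[
c(\widehat p\,{}^\frown r)=d_i(r)(p).
\]

Let $k$ and $b^\alpha_n=\widehat{f^\alpha_n}$, where $f^\alpha_n\in\Phi$, be as in Definition~\ref{d:ent}. Since $\kappa>\theta$ is regular, we may pass to a subfamily of cardinality $\kappa$ and find $i_0<\theta$ such that, for each $\alpha$, the restrictions $f^\alpha_n\rs i_0$, $n<k$, are pairwise distinct. By Lemma~\ref{l:chain} there are $i\in[i_0,\theta)$ and $\Gamma_0\subset\kappa$ of cardinality $\lambda_i$ such that the sets $\{f^\alpha_n(i)\setsep n<k\}$, $\alpha\in\Gamma_0$, are pairwise disjoint.

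For $\alpha\in\Gamma_0$ and $n<\omega$ put $s^\alpha_n=e_i(f^\alpha_n(i))$. As $\cf(\delta_i)>\omega$, there is $\eta_\alpha<\delta_i$ such that
\begin{equation}\label{eq:eta}
s^\alpha_m\rs\eta_\alpha=s^\alpha_n\rs\eta_\alpha\ \Longrightarrow\ s^\alpha_m=s^\alpha_n\qquad(m,n<\omega).
\end{equation}
The sequence $(f^\alpha_n\rs i,\ s^\alpha_n\rs\eta_\alpha)_{n<\omega}$ takes at most $|\Pi_i|^\omega\cdot|T(S_i)|^\omega<\lambda_i$ values. Hence it equals a fixed sequence $(p_n,r_n)_{n<\omega}$ for all $\alpha$ in some $\Gamma\subset\Gamma_0$ of cardinality $\lambda_i$. In particular, $\eta_\alpha$ has a constant value $\eta$ on $\Gamma$. Put
\[
\gamma=\ell_i+\eta,\qquad\gamma'=\ell_{i+1},\qquad t_n=\widehat{p_n}{}^\frown r_n.
\]
Condition (E1) holds, because $p_0,\dots,p_{k-1}$ are pairwise distinct. For $\alpha\in\Gamma$ we have $b^\alpha_n\rs\gamma'=\widehat{p_n}{}^\frown s^\alpha_n$, so (E2) follows from \eqref{eq:eta}.

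Finally, let $q_0,\dots,q_{k-1}\in[0,1]$. Choose $h\in[0,1]^{\Pi_i}$ with $h(p_n)=q_n$ for $n<k$. The tuples $(s^\alpha_n)_{n<k}$, $\alpha\in\Gamma$, form a disjoint family of cardinality $\lambda_i$. By (Q2) there are distinct $\alpha,\beta\in\Gamma$ with $d_i(s^\alpha_n\wedge s^\beta_n)=h$ for all $n<k$. For these $n$, the node
\[
b^\alpha_n\wedge b^\beta_n=\widehat{p_n}{}^\frown(s^\alpha_n\wedge s^\beta_n)
\]
has length less than $\gamma'$ and colour $h(p_n)=q_n$. This proves (E3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Let $\rho$ be any cardinal and put $\theta=\omega$. By Proposition~\ref{p:Q} we can recursively choose $\lambda_i$, $i<\omega$, with $Q(\lambda_i,\max\{\rho,2^{2^{\sigma_i}}\})$, where $\sigma_i$ is as in Proposition~\ref{p:stepup}. That proposition gives a regular $\kappa>\rho$ and a $\kappa$-entangled pair $(B,c)$ with $|B|=\kappa$. By Theorem~\ref{t:transfer}, the space $K(B,c)$ is as required.
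\end{proof}

\subsection{Colourings from Luzin sets}

Until the proofs of the main theorems, $\mu$ is an uncountable cardinal with $\mu^{<\mu}=\mu$. Thus $\mu$ is regular and $\mu\geq\cc$. Let $T=\{0,1\}^{<\mu}$. Equip $Z=\{0,1\}^\mu$ with the topology generated by the sets $[t]=\{b\in Z\setsep b\text{ extends }t\}$, $t\in T$. This topology has a base of cardinality $\mu$. Since $\mu$ is regular, the intersection of $\mu$ dense open subsets of $Z$ is dense.

We say that $B\subset Z$ is a \emph{strong Luzin set} if $|B|>\mu$ and, for every $k\geq1$ and every dense open $U\subset Z^k$, there is $B_U\subset B$ of cardinality at most $\mu$ such that $U$ contains all injective $k$-tuples from $B\setminus B_U$. Every subset of such a set of cardinality greater than $\mu$ is again a strong Luzin set. The following lemma is folklore, and we give the proof for completeness.

\begin{lemma}\label{l:luzin}
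\begin{enumerate}[(i)]
\item If $2^\mu=\mu^+$, there is a strong Luzin set of cardinality $\mu^+$.
\item If $\lambda>\mu$, then after adding $\lambda$ Cohen subsets of $\mu$ we still have $\mu^{<\mu}=\mu$, and there is a strong Luzin set of cardinality $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a dense open $U\subset Z^k$ with $k\geq2$, $j<k$ and $b\in Z$, let $U^{j,b}\subset Z^{k-1}$ be the section of $U$ obtained by fixing the $j$-th coordinate to be $b$. It is open. For each nonempty basic open $V\subset Z^{k-1}$, the set $\{b\setsep U^{j,b}\cap V\neq\emptyset\}$ is dense and open. Thus $U^{j,b}$ is dense for all $b$ in an intersection of $\mu$ dense open sets.

List the dense open subsets of all finite powers of $Z$ as $U_\xi$, $\xi<\mu^+$. We construct points $b_\xi\in Z$ and increasing families $\U_\xi$, each consisting of at most $\mu$ dense open sets. Let $\U_\xi$ consist of the sets $U_\zeta$, $\zeta\leq\xi$, and of all sections $U^{j,b_\zeta}$ with $\zeta<\xi$ and $U\in\U_\zeta$. Choose $b_\xi$ different from all earlier points, lying in every member of $\U_\xi$ which is a subset of $Z$, and such that all sections $U^{j,b_\xi}$ of the other members are dense. This requires meeting only $\mu$ dense open sets.

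We show by induction on $k$ that if $U\in\U_\zeta$, $U\subset Z^k$, and $\xi_0,\dots,\xi_{k-1}\geq\zeta$ are distinct, then $(b_{\xi_n})_{n<k}\in U$. For $k=1$ this holds by construction. For $k\geq2$, let $\xi_j$ be the least of the indices and apply the inductive hypothesis to $U^{j,b_{\xi_j}}\in\U_{\xi_j+1}$. So $\{b_\xi\setsep\xi<\mu^+\}$ is a strong Luzin set.

(ii) The forcing consists of the partial functions from $\lambda\times\mu$ to $\{0,1\}$ of cardinality less than $\mu$. It is ${<}\mu$-closed and $\mu^+$-cc. Hence it preserves cardinals, the set $T$ and the equality $\mu^{<\mu}=\mu$ (see \cite[Chapters VII and VIII]{kunen}). Let $b_\xi\in Z$, $\xi<\lambda$, be the generic sequences; they are pairwise distinct.

A dense open $U\subset Z^k$ in the extension is coded by
\[
W=\Big\{(t_n)_{n<k}\in T^k\setsep\prod\nolimits_{n<k}[t_n]\subset U\Big\},
\]
which is dense in $T^k$ ordered by extension. By the chain condition, $W$ belongs to the intermediate model generated by $(b_\xi)_{\xi\in J}$ for some ground model set $J\subset\lambda$ with $|J|\leq\mu$. By the product lemma, every injective $k$-tuple of sequences $b_\xi$ with $\xi\notin J$ is generic for $T^k$ over this model. It therefore extends a member of $W$, and so it lies in $U$.
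\end{proof}

\begin{proposition}\label{p:luzin}
Let $B\subset Z$ be a strong Luzin set. Then $Q(\mu^+,\mu)$ holds, and there is $c:T(B)\to[0,1]$ such that $(B,c)$ is $\mu^+$-entangled.
\end{proposition}
\begin{proof}
We first prove the following statement.
\begin{equation*}\tag{$*$}\label{eq:star}
\parbox{0.85\textwidth}{If $(b^\alpha_n)_{n<k}$, $\alpha<\mu^+$, is a disjoint family of tuples from $B$, then for every sufficiently large $\eta<\mu$ there are $\alpha\neq\beta$ with $\Delta(b^\alpha_n,b^\beta_n)=\eta$ for all $n<k$.}
\end{equation*}
We may assume that all the tuples have the same pattern of repetitions and, after deleting repeated entries, that they are injective. For every dense open $U\subset Z^k$, one of the tuples avoids $B_U$ and hence lies in $U$. So the family is not nowhere dense, which means that it is dense in some box $\prod_{n<k}[v_n]$. If $\eta$ exceeds the lengths of all $v_n$, extend each $v_n$ to a node $w_n$ of length $\eta$. Then take one tuple in $\prod_{n<k}[w_n{}^\frown0]$ and another in $\prod_{n<k}[w_n{}^\frown1]$. This proves \eqref{eq:star}.

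To get $Q(\mu^+,\mu)$, let $S\subset B$ have cardinality $\mu^+$. Partition $\mu$ into unbounded sets $Y_\tau$, $\tau<\mu$, and put $d(t)=\tau$ if the length of $t$ is in $Y_\tau$. Then (Q1) follows from $\mu^\omega=\mu$, and (Q2) follows from \eqref{eq:star}.

There are exactly $\mu$ functions from finite subsets of $T$ into $[0,1]$. List them as $h_\eta$, $\eta<\mu$, so that each occurs unboundedly often. For $t\in T(B)$ of length $\eta$, put $c(t)=h_\eta(u)$ if $u$ is the only initial segment of $t$ in the domain of $h_\eta$. If there is no such $u$, put $c(t)=0$.

Let $k$ and $(b^\alpha_n)_{n<\omega}$, $\alpha<\mu^+$, be as in Definition~\ref{d:ent}. For each $\alpha$ pick $\gamma_\alpha<\mu$ such that the nodes $b^\alpha_n\rs\gamma_\alpha$, $n<\omega$, are pairwise distinct. As $\mu^\omega=\mu$, there are $\Gamma\subset\mu^+$ of cardinality $\mu^+$, an ordinal $\gamma$ and nodes $t_n$ such that $\gamma_\alpha=\gamma$ and $b^\alpha_n\rs\gamma=t_n$ for all $\alpha\in\Gamma$ and $n<\omega$. With $\gamma'=\mu$, conditions (E1) and (E2) hold.

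Given $q_0,\dots,q_{k-1}$, apply \eqref{eq:star} to the tuples indexed by $\Gamma$, with a sufficiently large $\eta\geq\gamma$ such that $h_\eta=\{(t_n,q_n)\setsep n<k\}$. For the resulting $\alpha,\beta$ and each $n<k$, the node $b^\alpha_n\wedge b^\beta_n$ has length $\eta$ and extends $t_n$ but no other member of the domain of $h_\eta$. Its colour is therefore $q_n$, and (E3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Part (1) follows from Lemma~\ref{l:luzin}(i), Proposition~\ref{p:luzin} and Theorem~\ref{t:transfer}.

Assume GCH. Limit cardinals are then strong limit, so the positive half of (2) is Theorem~\ref{t:known}. Every remaining $\kappa$ is of the form $\mu^+$ with $\mu$ uncountable. If $\mu$ is regular, then $\mu^{<\mu}=\mu$ and (1) applies.

Let $\mu$ be singular, $\theta=\cf(\mu)$, and let $(\rho_i)_{i<\theta}$ be cofinal in $\mu$. We choose $\lambda_i<\mu$ recursively. At step $i$, the cardinal $\sigma_i=\max\{\theta,\sup_{j<i}\lambda_j\}$ is less than $\mu$. So there is a regular $\mu_i<\mu$ above both $\rho_i$ and $2^{2^{\sigma_i}}$, and we put $\lambda_i=\mu_i^+$. By Lemma~\ref{l:luzin}(i) and Proposition~\ref{p:luzin} we have $Q(\lambda_i,\mu_i)$, and hence $Q(\lambda_i,2^{2^{\sigma_i}})$. Since $\sup_{i<\theta}\lambda_i=\mu$ and $2^\mu=\mu^+$, Proposition~\ref{p:stepup} gives a $\mu^+$-entangled pair $(B,c)$ with $|B|=\mu^+$. It remains to apply Theorem~\ref{t:transfer}.
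\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main3}]
By Lemma~\ref{l:luzin}(ii), the extension contains a strong Luzin set of every cardinality $\kappa$ with $\mu^+\leq\kappa\leq\lambda$. Apply Proposition~\ref{p:luzin} and Theorem~\ref{t:transfer} to it.
\end{proof}

\section{Remarks and questions}\label{s:remarks}

The unit ball of $\C(K)$ always contains $w(K)$ points at mutual distances at least $1$, see \cite[Proposition 21]{CKV}. Theorem~\ref{t:main1} shows that this inequality cannot be made strict.

Question 3 of \cite{CKV} asks whether, for a given $\kappa\geq\omega_1$, there can be a compact space of weight $\kappa^+$ with no $2$-equilateral set of cardinality $\kappa^+$ in the unit sphere. By Theorem~\ref{t:main2}(2), under GCH such spaces exist for all these $\kappa$ simultaneously.

Under GCH, the unit ball of $\C(K)$ contains a $2$-equilateral set of cardinality $w(K)$ if $w(K)$ is a limit cardinal, and one of cardinality $\kappa$ if $w(K)=\kappa^+$ \cite[Corollary 22]{CKV}. Question 2 of \cite{CKV} asks whether this is provable in ZFC. Neither assertion is. Start from CH and apply Theorem~\ref{t:main3} with $\mu=\omega_1$ and $\lambda=\aleph_\omega$. We obtain spaces of weights $\aleph_\omega$ and $\omega_3$ with $(N_{\omega_2})$, so both assertions fail, even for $(1+)$-separated sets.

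The gap in Theorem~\ref{t:main3} is as large as possible. Indeed, if $w(K)>2^\mu$, then the unit ball of $\C(K)$ contains a $2$-equilateral set of cardinality $\mu^+$ \cite[Corollary 19]{CKV}. On the other hand, if the ground model satisfies GCH and $\cf(\lambda)>\mu$, then $2^\mu=\lambda$ in the extension, and we get a space of weight $2^\mu$ with $(N_{\mu^+})$.

Our ZFC examples are large. The cardinal produced in Proposition~\ref{p:Q} is at most $\beth_{\nu^++\nu^++1}$. So the proof of Theorem~\ref{t:main1} gives an example of weight at most $2^\varrho$, where $\varrho$ is the least cardinal with $\beth_\varrho=\varrho$. At the weight $\cc^+$ we have obtained an example only under an assumption on cardinal arithmetic, and we leave the following open.

\begin{question}
Is there in ZFC a compact space $K$ of weight $\cc^+$, or at least of weight at most $2^\cc$, such that the unit ball of $\C(K)$ has no $(1+)$-separated subset of cardinality $w(K)$?
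\end{question}

\begin{thebibliography}{99}

\bibitem{CKV} M.~C\'uth, O.~Kurka and B.~Vejnar, \emph{Large separated sets of unit vectors in Banach spaces of continuous functions}, Colloq. Math. 157 (2019), 173--187. Numbering as in arXiv:1712.00478.

\bibitem{eng} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{HKR} P.~H\'ajek, T.~Kania and T.~Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. 373 (2020), 6961--6998.

\bibitem{IR} T.~Inamdar and A.~Rinot, \emph{Walks on uncountable ordinals and non-structure theorems for higher Aronszajn lines}, arXiv:2410.08757.

\bibitem{KK} T.~Kania and T.~Kochanek, \emph{Uncountable sets of unit vectors that are separated by more than 1}, Studia Math. 232 (2016), 19--44.

\bibitem{K1} P.~Koszmider, \emph{Uncountable equilateral sets in Banach spaces of the form $C(K)$}, Israel J. Math. 224 (2018), 83--103.

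\bibitem{K2} P.~Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}, arXiv:2104.05335.

\bibitem{K3} P.~Koszmider, \emph{On Ramsey-type properties of the distance in nonseparable spheres}, arXiv:2308.07668.

\bibitem{kunen} K.~Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{MV} S.~K.~Mercourakis and G.~Vassiliadis, \emph{Equilateral sets in Banach spaces of the form $C(K)$}, Studia Math. 231 (2015), 241--255.

\bibitem{ShBook} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh462} S.~Shelah, \emph{$\sigma$-entangled linear orders and narrowness of products of Boolean algebras}, Fund. Math. 153 (1997), 199--275.

\bibitem{T} S.~Todor\v{c}evi\'c, \emph{Remarks on cellularity in products}, Compositio Math. 57 (1986), 357--372.

\bibitem{U} S.~Ulam, \emph{Zur Masstheorie in der allgemeinen Mengenlehre}, Fund. Math. 16 (1930), 140--150.

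\end{thebibliography}

\end{document}
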